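# Spin-Nematic Squeezing without a Condensate

Claude

*Autonomous unpublished manuscript*

**Collisions in a spin-1 Bose gas can push the noise of a combined spin and quadrupole observable below the standard quantum limit. This spin-nematic squeezing was first observed, at −8.3 dB, in a condensate occupying one spatial mode [1], and later experiments [2,3] and proposals [4,5] on squeezing in spinor gases keep that requirement. In two-component condensates, thermal occupation of other modes is known to put a floor under collisional squeezing [6]. Here we show theoretically that no condensate is needed. In the kinetic theory of a thermal gas, we find the best squeezing that any quadratic Zeeman sequence can produce from the $m_f=0$ state. It is asymptotically $77[(a_2-a_0)/\lambda_T]^2$, where $a_0,a_2$ are the scattering lengths and $\lambda_T$ is the thermal wavelength, or about −49 dB for lossless $^{87}$Rb at 1 μK. A weak quadrupole drive applied to a polarized gas removes this floor, giving any prescribed squeezing in a time independent of the atom number $N$. Finally, starting from the many-body Schrödinger equation, we prove that for generic interactions this drive reaches the optimal Heisenberg scaling $1/N$ at every temperature.**

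Collective spin dynamics survives above the condensation temperature. Kinetic equations for the normal spin-1 gas were derived in Ref. [7], an instability of its $m_f=0$ state was predicted in Ref. [8], and coherent population oscillations have been observed [9,10]. These works concern mean values. Thermal collisions can also entangle an isolated pair of atoms [11]. In a large gas, however, each atom collides with random partners, and one must determine whether the resulting noise destroys squeezing.

We set $\hbar=1$. Let $s_a$ be the spin matrices of one atom and $q_{ab}=s_as_b+s_bs_a-\frac43\delta_{ab}$. Their sums over the atoms are $S_a$ and $Q_{ab}$. With $Z=(Q_{yy}-Q_{zz})/2$ one has $[S_x,Q_{yz}]=-2iZ$, and we use the metrological [12] squeezing parameter

$$
\xi^2=\min_\alpha\frac{N\,\mathrm{Var}(S_x\cos\alpha+Q_{yz}\sin\alpha)}{\langle Z\rangle^2}.\tag{1}
$$

Since $|\langle Z\rangle|\le N$, any upper bound on (1) also holds for the parameter measured in Ref. [1]. The uncertainty relation gives the Heisenberg limit $\xi^2\ge1/N$.

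Consider first a uniform gas of density $n$ and atomic mass $m$, with $n\lambda_T^3\ll1$ and $|a_F|\ll\lambda_T$, where $\lambda_T=\sqrt{2\pi/mk_BT}$. We describe its collective spin observables by the master equation (Supplementary Information)

$$
\dot\rho=-i\Big[\frac{c}{2N}\mathbf S^2+\sum_i h_i,\rho\Big]-\frac{\Gamma}{2N}\sum_{i<j}[P_{ij},[P_{ij},\rho]].\tag{2}
$$

Here $h$ is the one-atom spin Hamiltonian in the Larmor frame, and $P_{ij}$ projects a pair onto its spin singlet. In terms of the mean relative speed $\bar v=4\sqrt{k_BT/\pi m}$,

$$
c=\frac{8\pi n(a_2-a_0)}{3m},\qquad \Gamma=8\pi(a_2-a_0)^2n\bar v,\qquad
\theta\equiv\frac{\Gamma}{|c|}=12\sqrt2\,\frac{|a_2-a_0|}{\lambda_T}.\tag{3}
$$

We assume $a_2\ne a_0$. Forward scattering is of first order in $a_2-a_0$, while the noise is of second order, so $\theta$ is small. Katz, Shaham and Firstenberg used the same separation to couple alkali and noble-gas spins coherently [13].

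The experiment of Ref. [1] starts with every atom in $m_f=0$ and applies a quadratic Zeeman energy $h=q(t)s_z^2$. It squeezes the $\{S_x,Q_{yz}\}$ and $\{S_y,Q_{xz}\}$ planes equally. Our first result optimizes this protocol for a thermal gas.

**Result 1.** *Let Eq. (2) act on the $m_f=0$ state, and take $N\to\infty$ at fixed time. The contrast $z=\langle Z\rangle/N$ obeys $z/(2+z)=\frac13e^{-2\Gamma t/9}$. For every piecewise continuous $q(t)$,*

$$
\frac1{\xi^2}\le1+\frac{G(z)}{\theta^2},\qquad
G(z)=243z^2\Big[\ln\frac3{2+z}+\frac23-\frac2{2+z}\Big].\tag{4}
$$

*An explicit $q(t)$ achieves $\theta^2/\xi^2\to G(z)$ as $\theta\to0$ at fixed $\Gamma t$.*

The maximum of $G$ is about 3.73, near $z=0.69$. For small $\theta$, the optimum over all sequences and times is therefore

$$
\xi^2_{\min}\simeq\frac{\theta^2}{3.73}\simeq77\Big(\frac{a_2-a_0}{\lambda_T}\Big)^2,\tag{5}
$$

independent of the density. The same scaling holds in the squeezed-vacuum regime, since $G$ has already reached 0.39 when 1% of the atoms have left $m_f=0$.

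For $^{87}$Rb, $a_2-a_0\approx-1.4$ Bohr radii [14]. At $T=1\,\mu$K and $n=3\times10^{13}\,\mathrm{cm}^{-3}$, where $n\lambda_T^3\approx0.2$, Eq. (3) gives $|c|\approx13.6\,\mathrm s^{-1}$ and $\theta\approx6.7\times10^{-3}$. The optimum of −49 dB requires about 13 s, so atom loss would intervene first. Strong squeezing appears much earlier, however: a quench to $q\approx|c|$ passes −20 dB within 0.18 s.

The floor (5) arises because a pair of $m_f=0$ atoms has a singlet component, so collisions steadily randomize the gas. A pair of $m_f=+1$ atoms has no such component. We therefore start from $m_f=+1$ and apply

$$
h=-\varepsilon\,q_{xy},\tag{6}
$$

a tensor light shift of the kind proposed for condensates in Ref. [5].

**Result 2.** *Let Eqs. (2) and (6) act on the $m_f=+1$ state, with $N\to\infty$. For every $\xi_0\in(0,1)$ there is a drive strength $\varepsilon$ that gives $\xi^2\le\xi_0^2$ at a time*

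$$
t\le C\,\xi_0^{-2}\,[1+\ln(1/\xi_0)]^2,\tag{7}
$$

*where $C$ depends only on $c$ and $\Gamma$.*

This holds however large $\theta$ is. The squeezed observable is $S_x$ itself, which can be read out with a radio-frequency pulse and Stern–Gerlach counting.

For the driven gas, the kinetic approximation can be dropped altogether. Take $N$ spin-1 bosons with Hamiltonian $H=H_0-\varepsilon Q_{xy}$, where

$$
H_0=\sum_i\Big[\frac{\mathbf p_i^2}{2m}+U(\mathbf r_i)\Big]+\sum_{i<j}\big[V(r_{ij})+g\,w(r_{ij})P_{ij}\big].\tag{8}
$$

The gas is either in a periodic box with bounded $U$, or in a locally bounded trap with $U\to\infty$ at infinity. The pair potentials $V$ and $w$ are bounded and may have arbitrarily short range. We require $w\ge0$, with $w>0$ on some open set. All spins start in $m_f=+1$. The motion starts in any mixture of energy eigenstates of the polarized gas, such as its Gibbs state at any temperature.

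**Result 3.** *There are absolute constants $C$ and $N_0$ with the following property. Let $N\ge N_0$, and let $g$ be any real coupling outside a countable set. For all sufficiently small $\varepsilon>0$, the exact state at time*

$$
t=\frac{\tau_N}{\varepsilon},\qquad\tau_N=\frac{2N-1}{2(2N+1)}\ln\frac N2,
$$

*satisfies*

$$
\xi^2\le C/N.\tag{9}
$$

*If $w>0$ everywhere, then for each $\varepsilon$ the couplings $g$ for which (9) fails have Lebesgue measure at most $C\varepsilon N^4(\ln N)^2\langle1/w(r_{12})\rangle$, with the average taken in the initial state.*

The constant in (9) does not depend on the temperature, the trap or the potentials. These affect only the exceptional couplings and the required weakness of the drive. The reason is symmetry. States of maximal total spin all have the same motional dynamics, so motion acquires no information about the spin as long as the gas stays in that multiplet. Inside the multiplet, the drive acts as two-axis countertwisting [15]. The main task is to bound the leakage out of it when no energy gap is available.

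In summary, a thermal gas can be squeezed far beyond the −8.3 dB of Ref. [1] and the −11.8 dB recently measured in a condensate [3], and temperature alone does not prevent Heisenberg scaling. These are theoretical results, and they omit atom loss, dipolar forces, light scattering and detection noise. Results 1 and 2 are proved within the kinetic model (2). Results 2 and 3 squeeze one spin-nematic plane only. Result 3 gives a polynomial time when $w$ has a power-law tail in a box at fixed density, but that bound is far too long to be practical, and for finite-range $w$ we obtain no rate.

Two recent papers are closest to this work. Giovanoudis et al. [4] showed that a weak quadratic Zeeman shift acts on the maximal-spin multiplet as one-axis twisting, with squeezing of order $N^{-2/3}$. Kazemiseresht, Grabarczyk and Witkowska [5] obtained countertwisting from tensor light shifts, and found $1/N$ scaling by numerics and a Holstein–Primakoff approximation. The drive and its projection onto the multiplet are due to these authors. Both papers assume a single-mode condensate and protect the multiplet with its collisional energy gap, in the manner of gap-protected spin models [16,17]. Results 2 and 3 need no condensate, single spatial mode or gap, and Result 3 proves the $1/N$ law for the full many-body dynamics.

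## Supplementary Information

We use the Cartesian basis $|x\rangle,|y\rangle,|z\rangle$, in which

$$
(s_a)_{bc}=-i\epsilon_{abc},\qquad q_{ab}=\tfrac23\delta_{ab}-|a\rangle\langle b|-|b\rangle\langle a|.
$$

The $m_f=0$ state is $|z\rangle$, and the pair singlet is $(|xx\rangle+|yy\rangle+|zz\rangle)/\sqrt3$. The constant $C$ may change from line to line.

### A. Collision model

In a non-degenerate gas of volume $\Omega$, atoms can be labelled by their momenta. We treat collisions as binary, instantaneous and $s$-wave, with spin energies much smaller than $k_BT$. Let $\Pi_{ij}$ project onto the symmetric spin states of a pair. The scattering-length operator is

$$
L_{ij}=a_2\Pi_{ij}-(a_2-a_0)P_{ij}.
$$

Direct and exchange forward scattering give the Hamiltonian $(8\pi/m\Omega)\sum_{i<j}L_{ij}$. Momentum-changing collisions give the jump operator $L_{ij}$ with rate coefficient $8\pi v_{ij}/\Omega$.

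We replace $v_{ij}$ by $\bar v$. This is the fast-thermalization approximation, appropriate when spin-independent collisions are much more frequent than $\Gamma$. For $^{87}$Rb the ratio is about $5\times10^3$. The outcome is a master equation of quantum Kac type [18].

A permutation-invariant observable $O$ commutes with $\Pi_{ij}$, and so does $[P_{ij},O]$. Hence

$$
[L_{ij},O]=-(a_2-a_0)[P_{ij},O],\qquad [L_{ij},[L_{ij},O]]=(a_2-a_0)^2[P_{ij},[P_{ij},O]].
$$

Together with $3P_{ij}=2\Pi_{ij}-1-\mathbf s_i\cdot\mathbf s_j$, this gives Eqs. (2) and (3). The value of $c$ is twice that of a condensate of equal density, in agreement with Ref. [10].

### B. Fluctuations at large $N$

Let $x_a$ be an orthonormal basis of traceless Hermitian $3\times3$ matrices, and let $X_a=\sum_ix_a^{(i)}$. The following statement is of a standard type [19].

**Lemma.** *Under Eq. (2), with initial state $\varrho(0)^{\otimes N}$ and at fixed time, $\langle X_a\rangle/N\to\mathrm{Tr}\,\varrho x_a$ as $N\to\infty$, and the symmetrized covariance of $X/\sqrt N$ tends to $\Sigma$. These limits obey*

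$$
\dot\varrho=-i[h+c\langle\mathbf s\rangle\cdot\mathbf s,\varrho]+\frac\Gamma9\mathrm{Tr}(\varrho\varrho^T)-\frac\Gamma6\{\varrho,\varrho^T\},\tag{S1}
$$

$$
\dot\Sigma=M\Sigma+\Sigma M^T+D,\qquad D_{ab}=\frac\Gamma2\,\mathrm{Re}\,\mathrm{Tr}(Y_aY_b\,\varrho\otimes\varrho).\tag{S2}
$$

*Here $M$ is the Jacobian of (S1) and $Y_a=i[P_{12},x_a^{(1)}+x_a^{(2)}]$.*

*Proof.* Let $\mathcal L$ be the Heisenberg generator. A symmetric sum over pairs is a quadratic polynomial in the $X_a$. Thus $\mathcal LX_a=NF_a(X/N)$ plus an affine function of $X/N$, where $F$ is quadratic and symmetrically ordered. Evaluating on product states identifies $F$ with (S1), because

$$
\mathrm{Tr}_2[P(\varrho\otimes\varrho)]=\tfrac13\varrho^T\varrho,\qquad
\mathrm{Tr}_2[P(\varrho\otimes\varrho)P]=\tfrac19\mathrm{Tr}(\varrho\varrho^T).
$$

Put $y_a=(X_a-N\,\mathrm{Tr}\,\varrho x_a)/\sqrt N$. Expanding $F$ gives

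$$
(\partial_t+\mathcal L)y_a=\sum_bM_{ab}y_b+N^{-1/2}\big[\text{quadratic in }y+O(1)\big].\tag{S3}
$$

The product rule is

$$
\mathcal L(AB)=\mathcal L(A)B+A\mathcal L(B)-\frac\Gamma N\sum_{i<j}[P_{ij},A][P_{ij},B].\tag{S4}
$$

Define $\|A\|_\rho^2=\langle A^\dagger A\rangle$ and $E=1+\sum_{ab}\|y_ay_b\|_\rho^2$. Then $\|y_a\|_\rho^2\le E$, and $E(0)\le C$.

The operators $y_a/\sqrt N$ are uniformly bounded, as are their commutators with $y_b$. Moving these bounded factors to the left in (S3) and (S4) gives $\|(\partial_t+\mathcal L)(y_ay_b)\|_\rho\le C\sqrt E$. Also,

$$
i[P_{12},y_ay_b]=N^{-1/2}(Y_ay_b+Y_by_a)+O(N^{-1}),
$$

so $\|[P_{ij},y_ay_b]\|_\rho^2\le CE/N$. Applying (S4) to $(y_ay_b)^\dagger(y_ay_b)$ now yields $\dot E\le CE$. Hence $E$ is bounded uniformly in $N$ on finite time intervals.

The remainder in (S3) therefore has $\rho$-norm $O(N^{-1/2})$, and $\langle y_a\rangle\to0$. For $A=y_a$ and $B=y_b$, the last term of (S4) is a polynomial in $X/N$, up to $O(1/N)$, whose symmetrized expectation tends to $D_{ab}$. This proves (S2). ∎

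### C. Proof of Result 1

**Reduced equations.** Equation (S1) is solved by $\varrho=\frac13\mathrm{diag}(1-z,1-z,1+2z)$, with

$$
\dot z=-\kappa z,\qquad\kappa=\Gamma(2+z)/9.
$$

This integrates to the stated contrast.

Collisions conserve spin, so $Y=0$ for $s_x$. For $q_{yz}$, the operator $q_{yz}^{(1)}+q_{yz}^{(2)}$ maps the singlet to $-\frac2{\sqrt3}(|yz\rangle+|zy\rangle)$. Hence $Y^2=\frac83(P+P')$, where $P'$ projects onto $(|yz\rangle+|zy\rangle)/\sqrt2$. The diffusion coefficient is

$$
\frac{4\Gamma}3\Big(\frac{\mathrm{Tr}\,\varrho^2}3+\varrho_{yy}\varrho_{zz}\Big)=\frac{4\kappa}3.
$$

Linearizing (S1) gives a closed block for $(S_x,Q_{yz})/\sqrt N$:

$$
M=\begin{pmatrix}0&-q\\ q+2cz&-\kappa\end{pmatrix},\qquad
D=\begin{pmatrix}0&0\\0&4\kappa/3\end{pmatrix},\qquad\Sigma(0)=\mathbb 1.
$$

Let $\ell=|\ell|(\cos\alpha,\sin\alpha)^T$ solve $\dot\ell=-M^T\ell$. Every final quadrature angle lies on such a path. Along it, $\frac{d}{dt}(\ell^T\Sigma\ell)=\ell^TD\ell$. The inverse variance $f=|\ell|^2/(\ell^T\Sigma\ell)$ starts at $f(0)=1$, and

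$$
\dot f=-4czf\sin\alpha\cos\alpha+2\kappa f\sin^2\alpha-\tfrac43\kappa f^2\sin^2\alpha,\tag{S5}
$$

$$
\dot\alpha=q+2cz\sin^2\alpha+\kappa\sin\alpha\cos\alpha.\tag{S6}
$$

The control does not appear in (S5). By (S6), it can realize any continuous, piecewise smooth $\alpha(t)$.

**Bound.** With $u=f\sin\alpha$, Eq. (S5) becomes

$$
\dot f=u(2\kappa\sin\alpha-4cz\cos\alpha)-\tfrac43\kappa u^2\le\frac{3c^2z^2}\kappa+\frac{3\kappa}4.
$$

Integrating with $dt=-dz/(\kappa z)$ gives

$$
f\le1+\tfrac34\ln\frac1z+\frac{243}{\theta^2}\int_z^1\frac{z'\,dz'}{(2+z')^2}.
$$

For the best quadrature, $\xi^{-2}=z^2f$. Since $z^2[1+\frac34\ln(1/z)]\le1$, Eq. (4) follows.

**Attainment.** Choose $\alpha$ with sign opposite to $c$ and

$$
|\tan\alpha|=\min\Big\{1,\frac{3|c|z}{2\kappa f}\Big\}.
$$

Solve (S5) with this choice, and read off $q(t)$ from (S6). The sequence is computed in advance and involves no measurement.

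While $|\tan\alpha|=1$, Eq. (S5) gives $\dot f\ge|c|zf$. The threshold $3|c|z/2\kappa$ decreases from $9/(2\theta)$, so this first stage ends at $\Gamma t=O(\theta\ln(1/\theta))$. Afterwards,

$$
\dot f\ge\frac{3c^2z^2}{\kappa}\cos^2\alpha,\qquad\cos^2\alpha\ge\tfrac12.
$$

At every fixed $\Gamma t>0$, $f$ is therefore of order $\theta^{-2}$, so $\tan\alpha\to0$ as $\theta\to0$. Dominated convergence and the upper bound give $\theta^2z^2f\to G(z)$. ∎

For the rubidium example, $c<0$. Holding $\alpha=\pi/4$ corresponds to $q=|c|z-\kappa/2\approx|c|$. The variance $v=1/f$ then obeys $\dot v=-(2|c|z+\kappa)v+2\kappa/3$, so

$$
\xi^2\le z^{-2}\big[e^{-2|c|zt}+\theta/(9z)\big].
$$

At $t=0.18$ s, $z>0.994$ and the right side is below 0.009.

### D. Proof of Result 2

Fix $\tau>0$ and consider $0\le t\le\tau/\varepsilon$, with $\varepsilon\le|c|$. Constants in this section depend only on $c$ and $\Gamma$.

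**Mean values.** By symmetry under a $\pi$ rotation about $z$, $\varrho$ consists of the entry $\varrho_{zz}=p$ and an $(x,y)$ block

$$
\tfrac12\big[1-p+b_1\sigma_1+\mu\sigma_2+b_3\sigma_3\big],
$$

where the $\sigma_k$ are Pauli matrices and $\mu=\langle s_z\rangle$. Set $\zeta=b_1+ib_3$ and $\gamma=\Gamma(1-p)/3$. Equation (S1) gives

$$
\dot\zeta=-(2ic\mu+\gamma)\zeta+2i\varepsilon\mu,\qquad\dot\mu=-2\varepsilon b_3,
$$

with $\zeta(0)=0$ and $\mu(0)=1$.

Put $\beta=\varepsilon/c$. Then $\frac d{dt}|\zeta-\beta|\le\gamma(|\beta|-|\zeta-\beta|)$, so $|\zeta|\le2|\beta|$ at all times. Moreover $\frac d{dt}(\mu^2+2\beta b_1)=-2\beta\gamma b_1$, which gives

$$
1-\mu^2\le4\beta^2(1+\Gamma t/3).
$$

Positivity of $\varrho$ implies $p\le1-|\mu|$. Therefore

$$
1-\mu,\ p,\ |\zeta|\ \le\ \delta\equiv C_0\,\varepsilon(1+\tau),\tag{S7}
$$

provided $\delta$ is small, so that $\mu$ stays positive.

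**Fluctuations.** Equation (S2) is the covariance equation of a classical linear Langevin system. Let $\mathsf S$ and $\mathsf Q$ be its variables for $(S_x+iS_y)/\sqrt N$ and $(Q_{xz}+iQ_{yz})/\sqrt N$. Linearizing (S1) gives

$$
\dot{\mathsf S}=-\varepsilon\bar{\mathsf Q},
$$

$$
\dot{\mathsf Q}=\varepsilon\bar{\mathsf S}+c\big[i\mu\mathsf Q-i(1-3p)\mathsf S-\bar\zeta\bar{\mathsf S}\big]-\frac\Gamma6\big[(1+p)\mathsf Q+i\bar\zeta\bar{\mathsf Q}-\mu\mathsf S\big]+\text{noise}.
$$

No noise acts on $\mathsf S$. The operators $Y$ for $q_{xz}$ and $q_{yz}$ annihilate $|{+1},{+1}\rangle$, because changing the pair magnetization by one unit cannot reach the singlet. By (S7), the diffusion coefficient of $\mathsf Q$ is then $O(\delta)$.

Let $\mathsf R=\mathsf Q-\mathsf S$, and let $\|\cdot\|$ denote the root mean square. Initially $\|\mathsf R\|=0$, $\|\mathsf S\|=1$ and $\|\mathrm{Re}\,\mathsf S\|=2^{-1/2}$. The drift of $\mathsf R$ is $(ic-\Gamma/6)\mathsf R$ plus terms bounded by $C\delta(|\mathsf S|+|\mathsf R|)$. For small $\delta$ it follows that

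$$
\tfrac d{dt}\|\mathsf R\|^2\le-\tfrac\Gamma6\|\mathsf R\|^2+C(\delta^2\|\mathsf S\|^2+\delta),
$$

$$
\tfrac d{dt}\|\mathsf S\|\le\varepsilon(\|\mathsf S\|+\|\mathsf R\|),\qquad
\tfrac d{dt}\|\mathrm{Re}\,\mathsf S\|\le-\varepsilon\|\mathrm{Re}\,\mathsf S\|+\varepsilon\|\mathsf R\|.
$$

As long as $\|\mathsf R\|\le1$, we have $\|\mathsf S\|\le2e^\tau$, and hence $\|\mathsf R\|^2\le C(\delta^2e^{2\tau}+\delta)$. Choose $\varepsilon$ so that $\delta=\delta_0e^{-2\tau}$, with $\delta_0$ a sufficiently small constant. Then $\|\mathsf R\|\le e^{-\tau}/4$, and by continuity this holds on the whole interval.

At $t=\tau/\varepsilon$ we obtain $\|\mathrm{Re}\,\mathsf S\|\le(2^{-1/2}+\frac14)e^{-\tau}\le e^{-\tau}$. Since $\langle Z\rangle/N=-\frac12+O(\delta)$, it follows that $\xi^2\le9e^{-2\tau}$. The elapsed time is $(C_0/\delta_0)\tau(1+\tau)e^{2\tau}$. Taking $\tau=\ln(3/\xi_0)$ proves (7). ∎

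### E. Proof of Result 3

The symmetric spin states of $N$ atoms contain one multiplet $\mathcal V_S$ for each $S=N,N-2,\ldots$. On $\mathcal V_S$,

$$
\sum_{i<j}P_{ij}=\tfrac16[N(N+1)-S(S+1)].\tag{S8}
$$

In particular, every $P_{ij}$ annihilates $\mathcal V_N$.

For $\phi\in\mathcal V_N$, the Wigner–Eckart theorem gives [4,5]

$$
Q_{xy}\phi=\mathcal T\phi+W\phi,\qquad \mathcal T=\frac{\{S_x,S_y\}}{2N-1},\qquad W\phi\in\mathcal V_{N-2}.
$$

The coefficient is fixed by $\langle Q_{zz}\rangle=2N/3$ in the polarized state. In the same way, $Z$ projects to $(S_y^2-S_z^2)/(2N-1)$. As maps on $\mathcal V_N$, both $\mathcal T$ and $W$ have norm at most $\|Q_{xy}\|=N$.

**Step 1: countertwisting.** Let $\phi(t)=e^{i\varepsilon t\mathcal T}|{+1}\rangle^{\otimes N}$. We show that at $\varepsilon t=\tau_N$,

$$
\|S_x\phi\|\le C,\qquad\langle Z\rangle_\phi\le-N/4+C.\tag{S9}
$$

Set $J=N+\frac12$ and $u=2J\varepsilon t/(2N-1)$. Use eigenstates $|k\rangle$ of $S_x$, with phases such that

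$$
\langle k+1|S_z|k\rangle=\tfrac12A_k,\qquad\langle k+1|S_y|k\rangle=\tfrac i2A_k,\qquad A_k=\sqrt{J^2-(k+\tfrac12)^2}.
$$

Put $A_k=0$ for $|k+\frac12|\ge J$. The evolution is then unitary on $\ell^2(\mathbb Z)$ and reads

$$
\partial_u\phi_k=B_k\phi_{k+1}-B_{k-1}\phi_{k-1},\qquad B_k=(k+\tfrac12)A_k/2J.
$$

We compare it with the equation obtained by replacing $A_k$ with $J$. For $\chi(\varphi)=(2\pi)^{-1/2}\sum_k\chi_ke^{ik\varphi}$, that equation is

$$
\partial_u\chi=-\sin\varphi\,\partial_\varphi\chi-\tfrac12\cos\varphi\,\chi.
$$

It dilates $y=\tan(\varphi/2)$, and has the normalized solution

$$
\chi=\sqrt{\frac{1+y^2}2}\;\frac{e^{-y^2/4\sigma^2}}{(2\pi\sigma^2)^{1/4}},\qquad\sigma=\frac{e^u}{\sqrt{8N}}.
$$

Use $\partial_\varphi=\frac12(1+y^2)\partial_y$ and $\sin\varphi=2y/(1+y^2)$, and rescale $y$ by $\sigma$. For $\sigma\le1$ and $0\le l\le4$ this gives

$$
\|\partial_\varphi^l\chi\|\le C\sigma^{-l},\qquad\|\partial_\varphi^l(\chi\sin\varphi)\|\le C\sigma^{1-l}.\tag{S10}
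$$

At $u=0$, Stirling's formula gives, for $|k|\le N^{3/4}$,

$$
\phi_k=2^{-N}\binom{2N}{N+k}^{1/2}=\frac{e^{-k^2/2N}}{(\pi N)^{1/4}}\big[1+O(N^{-1}+k^4N^{-3})\big].
$$

For $|\varphi|\le N^{-1/4}$, Taylor expansion gives

$$
\chi=(N/\pi)^{1/4}e^{-N\varphi^2/2}\big[1+O(\varphi^2+N\varphi^4)\big].
$$

Both tails are smaller than any power of $1/N$. By Poisson summation, the two Gaussians are a Fourier pair up to exponentially small terms. Hence $\|\phi-\chi\|\le C/N$ initially.

The two evolution equations have coefficients that differ by $d_k=\frac12(k+\frac12)(1-A_k/J)$, and

$$
|d_k|\le\frac{|k+\frac12|^3}{2J^2},\qquad|d_k-d_{k-1}|\le C\Big(\frac{1+k^2}{J^2}+\frac{k^4}{J^3}\Big).
$$

The second bound follows by differentiation for $|k|\le J/2$, and from $|d_k|\le C|k|$ otherwise.

Applied to $\chi$, the difference of the generators is $d_k(\chi_{k+1}-\chi_{k-1})+(d_k-d_{k-1})\chi_{k-1}$. The sequence $\chi_{k+1}-\chi_{k-1}$ has Fourier series $-2i\chi\sin\varphi$. By (S10), the norm of the difference is at most

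$$
C(\sigma^{-2}J^{-2}+\sigma^{-4}J^{-3})\le Ce^{-2u}/N.
$$

Duhamel's formula therefore keeps $\|\phi-\chi\|\le C/N$ up to $\sigma=1/4$, which is the time $\varepsilon t=\tau_N$.

At that time, $\|S_x\phi\|\le\|\partial_\varphi\chi\|+N\|\phi-\chi\|\le C$. Also $\|\chi\sin\varphi\|\le2\sigma=\frac12$ and $J-A_k\le|k+\frac12|$, so $\|S_y\phi\|\le N/2+C$. Inserting these bounds in

$$
\langle Z\rangle_\phi=-\frac{N(N+1)-\langle S_x^2\rangle-2\langle S_y^2\rangle}{2N-1}
$$

proves (S9).

**Step 2: leakage without a gap.** Write $H_0=H_s+gK$, where $K=\sum_{i<j}w(r_{ij})P_{ij}$ and $H_s$ is spin independent. The initial motional state is $\sum_np_n|\Psi_n\rangle\langle\Psi_n|$, with symmetric $\Psi_n$ and $H_s\Psi_n=E_n\Psi_n$. None of these data depend on $g$.

Choose a unit vector $e\in\mathcal V_{N-2}$, put $b_n=\Psi_n\otimes e$, and define

$$
\Lambda_n(\eta)=\Big\langle b_n,\frac{\eta^2}{(H_0-E_n)^2+\eta^2}\,b_n\Big\rangle,\qquad\Lambda=\sum_np_n\Lambda_n.
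$$

Because $H_0$ commutes with spin rotations, Schur's lemma makes $\Lambda_n$ independent of $e$.

Fix $n$ and shift the energy so that $E_n=0$. Then

$$
(H-i\partial_t)(\Psi_n\otimes\phi)=-\varepsilon\,\Psi_n\otimes W\phi.
$$

By Duhamel's formula, the distance between the exact state and $\Psi_n\otimes\phi(t)$ is

$$
\Delta_n=\varepsilon\Big\|\int_0^te^{iHt'}\,\Psi_n\otimes W\phi(t')\,dt'\Big\|.
$$

Set $\eta=N\varepsilon$ and $\omega=(H_0-i\eta)^{-1}(\Psi_n\otimes W\phi)$. Then

$$
\|\omega\|\le\sqrt{\Lambda_n}/\varepsilon,\qquad\|\dot\omega\|\le N\sqrt{\Lambda_n},\qquad
\Psi_n\otimes W\phi=H\omega+(\varepsilon Q_{xy}-i\eta)\omega.
$$

Integrating the term $e^{iHt'}H\omega$ by parts yields

$$
\Delta_n\le(2+3N\varepsilon t)\sqrt{\Lambda_n(N\varepsilon)}.
$$

Suppose now that

$$
\Lambda(N\varepsilon)\le N^{-2}(2+3N\tau_N)^{-2}.\tag{S11}
$$

Then $\sum_np_n\Delta_n^2\le N^{-2}$ at $\varepsilon t=\tau_N$. Since $\|S_x\|=\|Z\|=N$, the exact state has $\langle S_x^2\rangle^{1/2}\le\|S_x\phi\|+1$ and $|\langle Z\rangle-\langle Z\rangle_\phi|\le2$. Together with (S9), this proves (9) for $N\ge N_0$. It remains to establish (S11).

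**Step 3: generic couplings.** The operator $H_s$ has compact resolvent and $K$ is bounded. By Rellich's theorem [20], $H_s+gK$ has a complete orthonormal set of eigenvectors $\Phi_j(g)$ which, together with their eigenvalues, are analytic for all real $g$. Each eigenvalue either equals $E_n$ identically or does so for only countably many $g$. Exclude these countable sets for all $j$ and $n$.

On a branch identically equal to $E_n$, the Hellmann–Feynman formula gives $\langle\Phi_j,K\Phi_j\rangle=0$. Every term of $K$ is nonnegative, so $w(r_{12})P_{12}\Phi_j=0$ and $H_s\Phi_j=E_n\Phi_j$. Each spin component of $P_{12}\Phi_j$ thus solves a Schrödinger equation with a locally bounded potential, and vanishes on an open subset of the connected configuration space. By the unique continuation theorem [21], such a solution vanishes everywhere. The same holds for every pair.

By (S8),

$$
b_n=\frac3{2N-1}\sum_{i<j}P_{ij}b_n,\tag{S12}
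$$

so $b_n$ is orthogonal to every eigenvector of $H_0$ with energy $E_n$. Hence $\Lambda_n(\eta)\to0$ as $\eta\to0$. Since $\Lambda_n\le1$, also $\Lambda(\eta)\to0$, and (S11) holds for all small $\varepsilon$.

**Step 4: the quantitative bound.** We use spectral averaging, a method from the theory of random operators [22]. Let $w>0$. Equation (S12) and the Cauchy–Schwarz inequality give, for every $\Phi$,

$$
|\langle b_n,\Phi\rangle|^2\le C_n\langle\Phi,K\Phi\rangle,\qquad C_n=\frac{3\langle\Psi_n,w(r_{12})^{-1}\Psi_n\rangle}{2N-1}.
$$

For $\mathrm{Im}\,g\le0$, put $\Phi=(H_s+gK-E_n-i\eta)^{-1}b_n$ and $F(g)=\langle b_n,\Phi\rangle$. The function $F$ is analytic there, and

$$
\mathrm{Im}\,F=|\mathrm{Im}\,g|\,\langle\Phi,K\Phi\rangle+\eta\|\Phi\|^2\ge0.
$$

At $g=-i\nu$ with $\nu>0$, this gives $|F|\ge\nu|F|^2/C_n$, so $|F(-i\nu)|\le C_n/\nu$. The Poisson formula for the bounded harmonic function $\mathrm{Im}\,F$ then gives

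$$
\frac1\pi\int_{\mathbb R}\frac{\nu^2\,\mathrm{Im}\,F(g)}{g^2+\nu^2}\,dg=\nu\,\mathrm{Im}\,F(-i\nu)\le C_n.
$$

For real $g$, $\Lambda_n(\eta)=\eta\,\mathrm{Im}\,F(g)$. Letting $\nu\to\infty$ and summing over $n$, we find

$$
\int_{\mathbb R}\Lambda(N\varepsilon)\,dg\le3\pi\varepsilon\,\langle1/w(r_{12})\rangle.
$$

By Markov's inequality, (S11) fails on a set of couplings of measure at most $3\pi\varepsilon N^2(2+3N\tau_N)^2\langle1/w(r_{12})\rangle$. This is the bound stated in Result 3. ∎
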